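\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ppp}{\hfill\rule{.8ex}{.9ex}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title{Double forms, corrugations and prescribed Gauss--Bonnet curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second Gauss--Bonnet curvature $h_4$ of an Einstein metric is nonnegative, and this has been proposed as an obstruction to Einstein metrics in higher dimensions. We prove that for $k\geq2$ and $n>2k$, every non-constant smooth function on a compact connected $n$-manifold is the curvature $h_{2k}$ of some Riemannian metric. In particular, every compact manifold of dimension at least five has metrics with $h_4>0$ and metrics with $h_4<0$. The range of $(n,k)$ is optimal. Constant functions are obtained exactly on manifolds with boundary, and up to an arbitrarily small error on closed manifolds.
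\end{abstract}

\section{Introduction}

Let $R$ be the curvature tensor of a Riemannian $n$-manifold $(M,g)$, regarded as a $(2,2)$ double form, and let $c$ be the contraction. For $2\leq 2k\leq n$, the Gauss--Bonnet curvatures, or H.~Weyl curvature invariants, are the functions
$$h_{2k}=\frac{1}{(2k)!}\,c^{2k}R^k .$$
Thus $h_2$ is half the scalar curvature and $h_4=|R|^2-|cR|^2+\frac14|c^2R|^2$.

Labbi proved that $h_4\geq0$ for Einstein metrics, and that $h_4\leq0$ for conformally flat metrics of zero scalar curvature, with analogous results for $h_{4q}$ \cite[Theorems 6.6 and 6.7]{L1}; see \cite{L3,L5} for later developments. He proposed these signs as obstructions in all dimensions $n\geq4$, and asked for a classification of the manifolds that carry a metric with $h_4>0$ or $h_4\geq 0$ \cite{L2,L4}. Metrics with $h_4>0$ have been constructed from positive $p$-curvature, from Riemannian submersions and by surgery in codimension at least five. These constructions realize every finitely presented fundamental group when $n\geq6$ \cite{L2}, and apply to classes of highly connected manifolds \cite{BL}. Metrics of constant $h_{2k}$ near space forms were found in \cite{dLS}.

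We solve the classification problem for $n\geq5$: both signs occur on every compact manifold, with no hypothesis on its geometry or topology. In fact $h_{2k}$ can be prescribed.

In section 2 we prove three algebraic lemmas. In section 3 we compute $h_{2k}$ along a foliation by hypersurfaces, and in section 4 we study the effect of a rapid oscillation of the metric of the leaves. In section 5 we deduce the following local flexibility theorem.

\medskip
{\sl Let $k\geq2$ and $n>2k$. Given a metric $g$ and a compactly supported function $\varphi$, there are metrics arbitrarily $C^0$-close to $g$, equal to $g$ away from $\supp\varphi$, whose curvature $h_{2k}$ is arbitrarily $C^r$-close to $h_{2k}(g)+\varphi$.}
\medskip

In section 6 we combine it with an elliptic construction and obtain the main theorem.

\medskip
{\sl Let $k\geq2$ and $n>2k$, and let $f$ be a smooth function on a compact connected $n$-manifold $M$. If $f$ is not constant, or if $\partial M\neq\emptyset$, then $M$ has a metric with $h_{2k}=f$.}
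\medskip

Both statements fail for $k=1$ and for $n=2k$. One case is left open: for a constant $f$ on a closed manifold we obtain $h_{2k}=f$ outside an arbitrarily small ball, but only an arbitrarily good approximation inside it.

The models for these results concern the scalar curvature. Kazdan and Warner \cite{KW} solved the prescription problem for $h_2$, and the use of a diffeomorphism in our last step is in their spirit. Lohkamp \cite{Lo} showed that the scalar curvature can be lowered locally by approximately any prescribed amount. Aliouane, Rifford and Theilli\`ere \cite{ART} gave a construction of such metrics by a two-scale form of Gromov's convex integration \cite{G}; see also \cite{Wan}. Section 4 is an expansion of the same type. The new point is that for $k\geq2$ oscillations can move $h_{2k}$ in both directions, starting from any metric.

\section{Three algebraic lemmas}

From now on $k\geq2$ and $n>2k$. We use the notation of \cite{L1}. Products and powers of double forms are exterior products, and $\circ$ denotes composition of symmetric bilinear forms viewed as endomorphisms.

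Let $(V,g)$ be a Euclidean space of dimension $d>2j$, and let ${\cal C}_1^2(V)$ be the space of algebraic curvature tensors. For $R\in{\cal C}_1^2(V)$,
$$h_{2j}(R)=\frac{*(g^{d-2j}R^j)}{(d-2j)!},\qquad
T_{2j}(R)=\frac{*(g^{d-2j-1}R^j)}{(d-2j-1)!}.$$
The first formula also applies when $d=2j$, and $h_0=1$, $T_0=g$. For a unit vector $e$ we have \cite[\S5]{L1}
\begin{equation}\label{T}
T_{2j}(R)(e,e)=h_{2j}(R|e^\perp),\qquad \tr T_{2j}(R)=(d-2j)h_{2j}(R).
\end{equation}
Since $(e\otimes e)^2=0$, every symmetric bilinear form $B$ satisfies
\begin{equation}\label{affine}
h_{2j}\bigl(R+(e\otimes e)B\bigr)=h_{2j}(R)+j\,\langle T_{2j-2}(R|e^\perp),B|e^\perp\rangle .
\end{equation}

Let $\sigma_i(A)$ be the elementary symmetric functions of the eigenvalues of $A$. The gradient of $\sigma_{i+1}$ is the Newton tensor $t_i(A)=\sum_{l=0}^i(-1)^l\sigma_{i-l}(A)A^{\circ l}$. Diagonalizing $A$ and using (\ref{T}), as in the examples of \cite[\S5.3]{L1}, gives
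\begin{equation}\label{examples}
\begin{gathered}
h_{2j}(-\tfrac12A^2)=\kappa_j\sigma_{2j}(A),\qquad T_{2j}(-\tfrac12A^2)=\kappa_jt_{2j}(A),\\
T_{2j}(gA)=\kappa_{d,j}\,t_j(A),
\end{gathered}
\end{equation}
where $\kappa_j=(-1)^j(2j)!/2^j$ and $\kappa_{d,j}>0$. We write $\kappa=\kappa_{k-1}$.

\begin{definition}
If $\dim V=n$ and $\nu$ is a unit vector, put $E_\nu(R)=T_{2k-2}(R|\nu^\perp)$. This is a symmetric form on $\nu^\perp$. We call such a form indefinite if it takes both positive and negative values.
\end{definition}

For a unit vector $e\perp\nu$, the number $E_\nu(e,e)$ is the $(2,k-1)$-curvature of the plane $\nu\wedge e$ in the sense of \cite{L1}. For $k=1$ the form $E_\nu$ would be the metric, which is never indefinite.

\begin{lemma}\label{codim}
If $j\geq1$ and $d>2j$, the algebraic set $\{R\in{\cal C}_1^2(V):T_{2j}(R)=0\}$ has codimension at least $2(d-j)$.
\end{lemma}

\pf It suffices to treat the complex zero set. It is a cone, so each of its irreducible components contains $0$. Pulling back a component by the linear map $S\mapsto gS$ therefore does not increase its codimension. By (\ref{examples}), the preimage consists of complex symmetric matrices with $t_j(S)=0$. It thus lies in the set $Y$ of complex symmetric matrices whose minimal polynomial has degree at most $j$. We bound the codimension of $Y$.

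Let $S\in Y$, and split its centralizer $\mathfrak z=\mathfrak z_+\oplus\mathfrak z_-$ into symmetric and skew matrices. The map ${\rm ad}_S$ exchanges symmetric and skew matrices, and its two restrictions are adjoint up to sign for the trace form. They have the same rank, so $\dim\mathfrak z_+-\dim\mathfrak z_-=d$.

By Frobenius' formula, $\dim\mathfrak z=\sum m_{\lambda,i}^2$, where $m_{\lambda,i}$ counts the Jordan blocks with eigenvalue $\lambda$ and size at least $i$. At most $j$ of these numbers are nonzero, and their sum is $d$. Hence $\dim\mathfrak z\geq d^2/j$ and $\dim\mathfrak z_+\geq\frac12(d+d^2/j)$.

The tangent vectors at $S$ to its similarity class are commutators with $S$, so they are orthogonal to $\mathfrak z_+$. The symmetric matrices in this class therefore have codimension at least $\frac12(d+d^2/j)$ among all symmetric matrices. The characteristic polynomials of elements of $Y$ depend on at most $j$ parameters, and each belongs to finitely many similarity classes. Consequently
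$${\rm codim}\,Y\geq\frac12\Bigl(d+\frac{d^2}j\Bigr)-j=2(d-j)+\frac{(d-j)(d-2j)}{2j}\geq 2(d-j).$$
\ppp

\begin{lemma}\label{indef}
Let $\dim V=n$, let $\xi,\nu$ be linearly independent unit vectors, and put $F=\xi^\perp\cap\nu^\perp$. Suppose $T_{2k-4}(R|F)\neq0$. Then there is a symmetric form $B$ on $\xi^\perp$ with $\langle E_\xi(R),B\rangle=0$ such that
$$E_\nu\bigl(R+(\xi\otimes\xi)B\bigr)-E_\nu(R)$$
is indefinite. This difference is linear in $B$.
\end{lemma}

\pf Linearity follows from $(\xi\otimes\xi)^2=0$. By (\ref{T}), applied twice, there is a $2$-plane $\Pi\subset F$ with
$$p:=h_{2k-4}(R|F\cap\Pi^\perp)\neq0.$$
The trace-free symmetric forms on $\Pi$ make up a space of dimension two. One of them, $B\neq0$, is therefore orthogonal to $E_\xi(R)$ when extended by zero. Rescale it so that $B=\theta\otimes\theta-\theta'\otimes\theta'$ for an orthonormal basis $\theta,\theta'$ of $\Pi$.

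Let $a>0$ be the length of the projection of $\xi$ on $\nu^\perp$. By (\ref{T}) and (\ref{affine}), the value of the difference on $(\theta,\theta)$ is
$$(k-1)a^2\langle T_{2k-4}(R|F\cap\theta^\perp),B\rangle=-(k-1)a^2p .$$
Its value on $(\theta',\theta')$ is $(k-1)a^2p$. \ppp

\begin{lemma}\label{path}
Let $p$ be a real polynomial on $\mathbb R^j$ which is affine in each variable and has degree $j$. If $p(b^0)>0$, there are $v\in\mathbb R^j$, $\delta>0$ and a smooth curve $\beta:[0,\infty)\to\mathbb R^j$ such that
$$\beta(0)=b^0,\qquad \beta(\tau)=\tau v\ \text{ for }\tau\geq2,\qquad p(\beta(\tau))\geq\delta(1+\tau)^j .$$
\end{lemma}

\pf It suffices to find, in the component of $\{p>0\}$ containing $b^0$, a ray $\{\tau v:\tau\geq1\}$ on which $p\geq{\rm const}\cdot\tau^j$ with a positive constant. We argue by induction, the case $j=0$ being trivial.

Write $p=p_0(b')+b_jp_1(b')$ with $b'\in\mathbb R^{j-1}$. After moving $b^0$ slightly, and changing the sign of $b_j$ if necessary, we have $p_1(b^{0\prime})>0$. By induction there is a compact path $\beta'$ in $\{p_1>0\}$ from $b^{0\prime}$ to a point $v'$ with $p_1(\tau v')\geq\delta'\tau^{j-1}$ for $\tau\geq1$.

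Take $\Lambda$ large. Then $p>0$ on the segment from $b^0$ to $(b^{0\prime},\Lambda)$ and on the path $(\beta',\Lambda)$. On the ray through $v=(v',\Lambda)$ we have $p(\tau v)\geq\Lambda\delta'\tau^j-C\tau^{j-1}\geq\tau^j$. \ppp

\section{The Gauss--Bonnet curvatures along a foliation}

Let $t$ be a function without critical points on an open set $U$ of $(M^n,g)$. Put
$$H=\ker dt,\qquad N=|dt|^{-1},\qquad X=N^2\operatorname{grad}t,\qquad \nu=NX .$$
Then $g=N^2dt^2+u$, where $u$ is the metric of the leaves $\{t={\rm const}\}$, extended by zero on $X$. When we vary $u$ or $N$, we keep $t$ and $X$ fixed. A dot denotes the Lie derivative along $X$. The second fundamental form of the leaves is $A=\dot u/2N$, and $\nabla$ and $R^u$ are their connection and curvature.

The Gauss, Codazzi and Riccati equations read
\begin{equation}\label{gauss}
R=\Bigl(R^u-\frac12A^2\Bigr)+R_{\rm mix}+(\nu\otimes\nu)\Bigl(-\frac{\dot A}N+A\circ A-\frac{\nabla^2N}N\Bigr).
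\end{equation}
Here $R_{\rm mix}$ collects the components with exactly one normal index, and is linear in $\nabla A$.

For an arbitrary symmetric form $A$ on $H$, define
\begin{align*}
E(A)&=T_{2k-2}(R^u-\tfrac12A^2),\\
Q(A)&=\frac1{(n-2k)!}\sum_{j=0}^{k-1}\binom{k-1}{j}\frac{(-1/2)^j}{2j+1}*\bigl(u^{n-2k}(R^u)^{k-1-j}A^{2j+1}\bigr),
\end{align*}
all operations being taken in $(H,u)$. Up to normalization, $Q$ is the boundary term of the Lovelock action \cite{My}. It is a polynomial in $A$ with gradient $E(A)$ and leading part $\kappa\sigma_{2k-1}(A)$. It is affine in every direction $e\otimes e$. When $A$ is the second fundamental form, $E(A)=E_\nu(R)$.

\begin{proposition}\label{formula}
We have
\begin{equation}\label{div}
h_{2k}=-\frac kN\,X\bigl(Q(A)\bigr)+L(A),
\end{equation}
where $L(A)$ is a polynomial of degree $2k$ in $A,\nabla A,\nabla^2A$. Its coefficients depend smoothly on $u$, $N$ and their derivatives along the leaves. Its part of degree $2k$ is
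$$L^{\rm top}(A)=k\kappa\bigl(\sigma_{2k}(A)-\sigma_1(A)\sigma_{2k-1}(A)\bigr).$$
Moreover, if $R_0$ is obtained from (\ref{gauss}) by deleting $R^u$, $R_{\rm mix}$ and $\nabla^2N$, then
\begin{equation}\label{flat}
h_{2k}(R_0)=-\frac{k\kappa}N\,X\bigl(\sigma_{2k-1}(A)\bigr)+L^{\rm top}(A).
\end{equation}
\end{proposition}

\pf We have $X(Q(A))=\langle E(A),\dot A\rangle+Q'$. Here $Q'$ is the derivative of $Q$ with respect to $u$ in the direction $2NA$, with the bilinear form $A$ held fixed. By (\ref{affine}) and (\ref{gauss}), formula (\ref{div}) holds with
$$L=h_{2k}\Bigl(R^u-\frac12A^2+R_{\rm mix}\Bigr)+k\Bigl\langle E(A),A\circ A-\frac{\nabla^2N}N\Bigr\rangle+\frac kNQ' .$$
Every term containing $R^u$, the variation of $R^u$, $R_{\rm mix}$ or $\nabla^2N$ has degree less than $2k$. Put
$$\Sigma=\langle t_{2k-2}(A),A\circ A\rangle=\sigma_1\sigma_{2k-1}-2k\sigma_{2k}.$$
By (\ref{examples}), what remains of the three summands of $L$ is respectively $-k(2k-1)\kappa\sigma_{2k}$, $k\kappa\Sigma$ and $-2k\kappa\Sigma$. Their sum is $L^{\rm top}$. The same computation without the deleted terms gives (\ref{flat}). \ppp

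\section{Corrugations}

We keep the notation of section 3. A bar denotes the mean over $s\in S^1=\mathbb R/\mathbb Z$. A {\em loop over} a compact set $\Omega\subset U$ is a smooth family $P(x,s)$ of symmetric forms on $H_x$ which vanishes for $x\notin\Omega$ and satisfies $\overline P=0$. All $C^r$ norms refer to a fixed background metric.

\begin{proposition}\label{corr}
Let $r\geq0$.
\begin{enumerate}
\item Let $P$ be a loop over $\Omega$, and write $E=E(A+P)$. Assume that:
\begin{enumerate}
\item $Q(A+P)$ does not depend on $s$;
\item $E$ has no zero on $\Omega\times S^1$;
\item $P$ does not depend on $s$ on some interval $I\subset S^1$, and the value $E_0$ of $E$ on $I$ satisfies $\langle E_0,\overline{E/|E|^2}\rangle\neq0$ on $\Omega$.
\end{enumerate}
Then there are metrics $g_\lambda$, equal to $g$ outside $\Omega$, such that as $\lambda\to\infty$ we have $g_\lambda\to g$ in $C^0$ and
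\begin{equation}\label{limit}
h_{2k}(g_\lambda)\longrightarrow-\frac kN\,X\bigl(Q(A+P)\bigr)+\overline{L(A+P)}\qquad\text{in }C^r .
\end{equation}
\item Let $B$ be a loop over $\Omega$, and assume that $E_\nu(R)$ has no zero on $\Omega$. Then there are metrics $g_\lambda$, equal to $g$ outside $\Omega$, such that $g_\lambda\to g$ in $C^0$ and
\begin{align*}
h_{2k}(g_\lambda)-h_{2k}(g)-k\langle E_\nu(R),B(x,\lambda t)\rangle&\longrightarrow0\quad\text{in }C^r,\\
R(g_\lambda)-R-(\nu\otimes\nu)B(x,\lambda t)&\longrightarrow0\quad\text{in }C^0 .
\end{align*}
\end{enumerate}
\end{proposition}

\pf 1. We first solve a linear problem. Given a smooth function $f(x,s)$ vanishing for $x\notin\Omega$, we look for a loop $P'$ over $\Omega$ such that $\langle E,P'\rangle-f$ does not depend on $s$. Put $S=E/|E|^2$, and choose $\omega(s)$ of mean $1$ supported in $I$. By (c), near $\Omega$ there is a unique smooth function $a(x)$ with $\langle E_0,\overline{(f+a)S}\rangle=0$. Then
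$$P'=(f+a)S-\omega\,\overline{(f+a)S}$$
is a loop over $\Omega$, and $\langle E,P'\rangle=f+a$.

Now put $\epsilon=1/\lambda$ and $P_1=P$. Let $P_2,\dots,P_{r+2}$ be loops over $\Omega$, to be chosen. Let $\Gamma_j$ be the primitive of $2NP_j$ in $s$ with mean zero, and set
$${\bf u}=u+\sum_j\epsilon^j\Gamma_j,\qquad {\bf A}=A+\sum_j\epsilon^{j-1}P_j+\frac1{2N}\sum_j\epsilon^j\dot\Gamma_j,$$
where the dot is taken at fixed $s$. The metric $g_\lambda=N^2dt^2+{\bf u}(x,\lambda t)$ has second fundamental form ${\bf A}(x,\lambda t)$, and it tends to $g$ in $C^0$.

Derivatives along the leaves commute with the substitution $s=\lambda t$. By (\ref{div}), $h_{2k}(g_\lambda)$ is therefore the value at $s=\lambda t$ of
$$-\frac kN\bigl(\epsilon^{-1}\partial_s+X\bigr){\bf Q}+{\bf L},$$
where $\bf Q$ and $\bf L$ are $Q$ and $L$ computed from $({\bf u},{\bf A})$. They are smooth in $(x,s,\epsilon)$ up to $\epsilon=0$.

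Write their Taylor coefficients in $\epsilon$ as $Q_j$ and $L_j$. These involve only $P_1,\dots,P_{j+1}$. For $j\geq1$, the loop $P_{j+1}$ enters $Q_j$ only through the term $\langle E,P_{j+1}\rangle$. By (a) we have $\partial_sQ_0=0$, so the expression above equals $\sum_{j=0}^r\epsilon^jJ_j+\epsilon^{r+1}J$, with $J$ smooth in $(x,s,\epsilon)$ and
$$J_j=-\frac kN(\partial_sQ_{j+1}+XQ_j)+L_j=-\frac kN\partial_s\langle E,P_{j+2}\rangle+G_j .$$
Here $G_j$ involves only $P_1,\dots,P_{j+1}$, and does not depend on $s$ for $x\notin\Omega$.

Apply the linear problem, successively for $j=0,\dots,r$, to the primitive of $\frac Nk(G_j-\overline{G_j})$ with mean zero. This determines $P_{j+2}$ so that $J_j$ does not depend on $s$. Then $J_0=\overline{J_0}$ is the right side of (\ref{limit}). The terms $\epsilon^jJ_j(x)$ with $j\geq1$, and the remainder $\epsilon^{r+1}J(x,\lambda t,\epsilon)$, are $O(\epsilon)$ in $C^r$.

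2. Take $P_1=0$, so that (a)--(c) hold, and let $P_2$ be the loop with $\partial_sP_2=-NB$. Then $J_0=h_{2k}(g)+k\langle E_\nu(R),B\rangle$. Choose $P_3,\dots,P_{r+2}$ as before. This gives the first limit. In (\ref{gauss}), all the terms converge uniformly to those of $g$, except that $\dot A$ is replaced by $\dot A+\partial_sP_2+O(\epsilon)$. This gives the second limit. \ppp

\section{Local flexibility}

\begin{theorem}\label{flex}
Let $k\geq2$ and $n>2k$. Let $(M,g)$ be a Riemannian $n$-manifold, $U\subset M$ an open set and $\varphi\in C_c^\infty(U)$. For every $r\geq0$ and $\varepsilon>0$ there is a smooth metric $\tilde g$, equal to $g$ outside a compact subset of $U$, such that
$$\|\tilde g-g\|_{C^0}<\varepsilon,\qquad \|h_{2k}(\tilde g)-h_{2k}(g)-\varphi\|_{C^r}<\varepsilon .$$
\end{theorem}

We first prove the theorem under a condition on the curvature, and then remove the condition.

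\subsection{The indefinite case}

The loops used here reach a size $K$ during a time of order $K^{-2k}$. As $K\to\infty$, only $L^{\rm top}$ contributes to their mean effect.

\begin{proposition}\label{pulses}
The conclusion of Theorem \ref{flex} holds if $U$ carries a function $t$ without critical points such that $E_\nu(R)$ is indefinite at every point of $\supp\varphi$.
\end{proposition}

\pf {\em Step 1: unbounded paths on which $Q$ is constant.}
Fix $x_0\in\supp\varphi$ and a sign $\varsigma=\pm1$. Choose an orthonormal frame $(e_i)$ of $H$ near $x_0$ with $\varsigma E_\nu(e_{2k},e_{2k})<0$ at $x_0$. This is possible because $E_\nu$ is indefinite and $\dim H\geq2k$.

For $b=(b',b_{2k})\in\mathbb R^{2k-1}\times\mathbb R$, put $\Delta(b)=\sum b_i\,e_i\otimes e_i$. Let $Z$ be a small symmetric form on $H_x$, regarded for now as a parameter. The function $q(b)=Q(A+Z+\Delta(b))$ is affine in each $b_i$, with leading part $\kappa\sigma_{2k-1}(b)$. Thus
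$$q(b)=q(b',0)+b_{2k}\Theta(b'),\qquad \Theta(b')=E(A+Z+\Delta(b))(e_{2k},e_{2k}),$$
and $\Theta$ has leading part $\kappa\sigma_{2k-2}(b')$.

Apply Lemma \ref{path}, with $b^0=0$ and $j=2k-2$, to the polynomial $-\varsigma\Theta(\cdot,0)$ at $x=x_0$, $Z=0$. We obtain a curve $\beta$ and a vector $v\in\mathbb R^{2k-2}$. The coefficients of $\Theta$ depend continuously on $(x,Z)$. Hence, for some $\delta>0$,
\begin{equation}\label{theta}
-\varsigma\,\Theta(\beta(\tau),\eta\tau)\geq\delta(1+\tau)^{2k-2}
\end{equation}
for all $\tau\geq0$, all $x$ near $x_0$, and all small $Z$ and $\eta\in\mathbb R$. Define
$${\cal P}(x,Z,\eta,\tau)=\Delta\Bigl(b',\frac{q(0)-q(b',0)}{\Theta(b')}\Bigr),\qquad b'=(\beta(\tau),\eta\tau).$$
Then ${\cal P}=0$ at $\tau=0$, and
\begin{equation}\label{level}
Q(A+Z+{\cal P})=Q(A+Z),\qquad |E(A+Z+{\cal P})|\geq\delta .
\end{equation}

For $\tau\geq2$, the form ${\cal P}/\tau$ is smooth in $(x,Z,\eta,1/\tau)$ up to $1/\tau=0$. Its value there is
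$${\cal P}_\infty=\Delta\Bigl(v,\eta,-\frac{\sigma_{2k-1}(v,\eta)}{\sigma_{2k-2}(v,\eta)}\Bigr).$$
Hence ${\cal P}-\tau{\cal P}_\infty$ is bounded, and it stays bounded under any number of the operators $\partial_x$, $\partial_Z$, $\partial_\eta$ and $(1+\tau)\partial_\tau$.

By (\ref{theta}), $-\varsigma\kappa\sigma_{2k-2}(v,\eta)>0$. In particular $v_1\cdots v_{2k-2}\neq0$. Since $\sigma_{2k-1}({\cal P}_\infty)=0$, we obtain
\begin{equation}\label{gain}
L^{\rm top}({\cal P}_\infty)=-\frac{k\kappa\,(v_1\cdots v_{2k-2})^2}{\sigma_{2k-2}(v,\eta)}\,\eta^2=\varsigma\,\ell(\eta)^2,
\end{equation}
where $\ell$ is smooth near $0$, $\ell(0)=0$ and $\ell'(0)\neq0$.

\smallskip
{\em Step 2: the loop.}
Take a fine family of cutoff functions $\rho_i$ with $\sum\rho_i^2=1$ on $\supp\varphi$, and use the identity $4\varphi=(\varphi+1)^2-(\varphi-1)^2$. This writes $\varphi$ as a finite sum
$$\varphi=\sum_i\varsigma_i\psi_i^2,$$
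where each $\psi_i$ is smooth and compactly supported in an open set $U_i\subset U$ on which Step 1 applies with the sign $\varsigma_i$. Denote the corresponding objects by ${\cal P}_i$ and $\ell_i$.

Choose $\chi_i\in C_c^\infty(U_i)$ with $0\leq\chi_i\leq1$ and $\chi_i=1$ near $\supp\psi_i$, and let $\Omega=\bigcup\supp\chi_i$. Fix $\mu$ so large that $\eta_i=\ell_i^{-1}(\psi_i/\mu)$ is defined and is small enough for Step 1. Fix also a function $\omega\geq0$ in $C_c^\infty(\mathbb R)$ with $\int\omega^{2k}=\mu^2$, and distinct points $s_i\in S^1$. For large $K$ put
\begin{gather*}
\tau_i(x,s)=\bigl(K^{\chi_i(x)}-1\bigr)\,\omega\bigl(K^{2k}(s-s_i)\bigr),\\
Y_i(x,Z,s)={\cal P}_i\bigl(x,Z,\eta_i(x),\tau_i(x,s)\bigr).
\end{gather*}
The form $Y_i$ is supported in $\supp\chi_i\times I_i$, where the $I_i$ are disjoint intervals of length $O(K^{-2k})$.

Write $O_*(K^a)$ for a quantity each of whose derivatives in $(x,Z)$, including that of order zero, is bounded by $CK^a(\log K)^C$ uniformly in $s$. The constant may depend on the order of the derivative. We have $\tau_i\leq CK$ and
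$$|\partial_x^\alpha\tau_i|\leq C_\alpha(\log K)^{|\alpha|}(1+\tau_i).$$
The bounds of Step 1 therefore give
\begin{equation}\label{sizes}
Y_i=\tau_i{\cal P}_{i,\infty}+O_*(1)=O_*(K),\qquad \overline{Y_i}=O_*(K^{1-2k}).
\end{equation}

For large $K$, the contraction principle yields a unique small solution $Z(x)$ of
$$Z+\sum_i\overline{Y_i}(x,Z)=0.$$
It is smooth, it vanishes outside $\Omega$, and implicit differentiation shows that $Z=O_*(K^{1-2k})$. Then
$$P(x,s)=Z(x)+\sum_iY_i(x,Z(x),s)$$
is a loop over $\Omega$.

By (\ref{level}), $Q(A+P)=Q(A+Z)$, and $|E(A+P)|$ has a positive lower bound on $\Omega\times S^1$ independent of $K$. Outside the intervals $I_i$ we have $P=Z$. Their total length tends to zero, so $\langle E_0,\overline{E/|E|^2}\rangle\to1$ uniformly on $\Omega$. Thus $P$ satisfies (a)--(c) of Proposition \ref{corr} for large $K$.

\smallskip
{\em Step 3: the mean effect.}
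As $K\to\infty$, we have $Q(A+Z)\to Q(A)$ and $L(A+Z)\to L(A)$ in $C^\infty$. For $s\in I_i$, Proposition \ref{formula}, (\ref{gain}) and (\ref{sizes}) give
$$L(A+P)=\varsigma_i\mu^{-2}\psi_i^2\,\tau_i^{2k}+O_*(K^{2k-1}).$$
On $\supp\psi_i$ we have $\overline{\tau_i^{2k}}=\mu^2(1-1/K)^{2k}$. Since $I_i$ has length $O(K^{-2k})$, it follows that
$$\overline{L(A+P)}\longrightarrow L(A)+\sum_i\varsigma_i\psi_i^2=L(A)+\varphi\qquad\text{in }C^\infty .$$
By (\ref{div}), the right side of (\ref{limit}) tends to $h_{2k}(g)+\varphi$ in $C^r$. To finish, fix $K$ large and then take $\lambda$ large in Proposition \ref{corr}. \ppp

\subsection{Proof of Theorem \ref{flex}}

Write $\varphi$ as a finite sum of functions supported in coordinate charts, and add these functions one after the other. We may thus assume that $U$ is a chart. Let $\xi$ and $\nu$ be the unit normals to the level sets of the coordinates $x^1$ and $x^2$, and put $F=\xi^\perp\cap\nu^\perp$.

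We first arrange that
\begin{equation}\label{generic}
E_\xi(R)\neq0\quad\text{and}\quad T_{2k-4}(R|F)\neq0\qquad\text{on }\supp\varphi .
\end{equation}
The second condition is automatic for $k=2$. When the $1$-jet of the metric is fixed, $R|\xi^\perp$ and $R|F$ are surjective affine functions of its second derivatives. Apply Lemma \ref{codim} with $(d,j)=(n-1,k-1)$ and, if $k\geq3$, with $(d,j)=(n-2,k-2)$. It shows that the $2$-jets violating (\ref{generic}) form a semialgebraic set of codimension at least $2(n-k)>n$. By Thom's transversality theorem, a $C^\infty$-small change of $g$ with compact support in $U$ achieves (\ref{generic}). This changes $h_{2k}$ arbitrarily little in $C^r$.

By Lemma \ref{indef} and continuity, $\supp\varphi$ is covered by finitely many open sets $U_i\subset U$ on which $E_\xi\neq0$, each carrying a smooth field $B_i$ of symmetric forms on $\xi^\perp$ such that
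$$\langle E_\xi,B_i\rangle=0\quad\text{and}\quad E_\nu(R+(\xi\otimes\xi)B_i)-E_\nu(R)\ \text{ is indefinite}.$$
Write $\varphi=\sum\varphi_i$ with $\varphi_i\in C_c^\infty(U_i)$, and choose $\chi_i\in C_c^\infty(U_i)$ equal to $1$ on $\supp\varphi_i$.

On $S^1$, choose functions $\omega_i$ of mean $1$ supported in disjoint closed intervals. Choose also functions $\rho_i$ of mean $0$ with $\rho_i=\delta_{ij}$ on $\supp\omega_j$. Put
$$\varphi'(x,s)=\sum_i\varphi_i(x)\omega_i(s),\qquad
B=\Lambda\sum_i\chi_i\rho_iB_i+(\varphi-\varphi')\frac{E_\xi}{k|E_\xi|^2}.$$
This is a loop for the foliation by the level sets of $x^1$, and $k\langle E_\xi,B\rangle=\varphi-\varphi'$. On $\supp\varphi_i\times\supp\omega_i$, the first term of $B$ is $\Lambda B_i$ and the second does not depend on $\Lambda$. We can therefore fix $\Lambda$ so large that $E_\nu(R+(\xi\otimes\xi)B)$ is indefinite on $\supp\varphi'$.

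Apply the second part of Proposition \ref{corr} with $t=x^1$, and write $\varphi_\lambda(x)=\varphi'(x,\lambda x^1)$. For large $\lambda$ we obtain a metric $g_\lambda$, arbitrarily $C^0$-close to $g$, such that
$$h_{2k}(g_\lambda)+\varphi_\lambda-h_{2k}(g)-\varphi$$
is arbitrarily small in $C^r$. Moreover, the form $E_\nu$ of $g_\lambda$ is indefinite on $\supp\varphi_\lambda$. Fix such a $\lambda$, and apply Proposition \ref{pulses} to $g_\lambda$ and $\varphi_\lambda$, now with $t=x^2$. \ppp

\section{Prescribing the Gauss--Bonnet curvatures}

\subsection{Exact solutions outside a ball}

\begin{proposition}\label{outside}
Let $M$ be a closed connected $n$-manifold, $D\subset M$ an open coordinate ball and $f\in C^\infty(M)$. There is a metric on $M$ with $h_{2k}=f$ outside a compact subset of $D$.
\end{proposition}

\pf Choose concentric balls $D_1\Subset D_2\Subset D$, and a Morse function $t\geq0$ whose critical points have been moved into $D_1$ by a diffeomorphism. Put $W=M\setminus D_1$. A reference metric determines, near $W$, a vector field $X$ with $Xt=1$ and a metric $u_0$ on $H=\ker dt$.

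\smallskip
{\em Step 1: the equation $Xw=v$ has a smooth solution on $W$ for every smooth $v$.}
This is a simple case of a theorem of Duistermaat and H\"ormander \cite[\S6.4]{DH}. To prove it, extend $v$ and $X$ to $M$, leaving $X$ unchanged near $W$, and let $\Phi_\tau$ be the flow of $X$. For small $\delta>0$ there is a cutoff $\zeta$, equal to $1$ on $W$, on whose support $t\circ\Phi_{-\delta}=t-\delta$. Put
$$w=\int_{-\delta}^0v\circ\Phi_\tau\,d\tau,\qquad v_1=\zeta\cdot(v\circ\Phi_{-\delta}).$$
Then $v=Xw+v_1$ on $W$. If $v$ vanishes on $\{t<t_0\}$, then $v_1$ vanishes on $\{t<t_0+\delta\}$. After finitely many repetitions the remainder is zero.

\smallskip
{\em Step 2: an approximate solution of $h_{2k}=0$.}
Let $u=e^{2Kt}u_0$, with $K$ large. The endomorphism $a=\frac12u^{-1}\dot u$ is the sum of $K\,{\rm Id}$ and a term independent of $K$. By Step 1 there is a function $N>0$ on $W$ with
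\begin{equation}\label{lapse}
X\log N=\frac{X\sigma_{2k-1}(a)+\sigma_1(a)\sigma_{2k-1}(a)-\sigma_{2k}(a)}{(2k-1)\sigma_{2k-1}(a)}=\frac n{2k}K+O(1).
\end{equation}
Consider the metrics
$$g_\epsilon=N^2dt^2+\epsilon^{-2}u,\qquad 0<\epsilon\leq1.$$
The shape operator of the leaves is $a/N$ for every $\epsilon$. So the tensor $R_0$ of Proposition \ref{formula}, read in orthonormal frames, does not depend on $\epsilon$. By (\ref{flat}) and (\ref{lapse}), $h_{2k}(R_0)=0$.

The normal part of $R_0$ is given by the endomorphism $N^{-2}(aX\log N-\dot a-a\circ a)$. Hence, as $K\to\infty$, the tensor $N^2K^{-2}R_0$ converges uniformly, in orthonormal frames, to
$$R_*=-\frac12g_H^2+\frac{n-2k}{2k}(\nu\otimes\nu)g_H,$$
where $g_H$ is the inner product of $H$. By (\ref{T})--(\ref{examples}), the eigenvalues of $T_{2k-2}(R_*)$ on $\nu$ and on $H$ are
$$\kappa\binom{n-1}{2k-2}\qquad\text{and}\qquad\kappa\binom{n-2}{2k-3}\Bigl(\frac{n-2k+1}{2k-2}-\frac{n-2k}{2k}\Bigr).$$
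Both are nonzero and have the sign of $\kappa$. We fix $K$ so large that $T_{2k-2}(R_0)$ is definite on $W$.

Cover $W$ by finitely many charts $(t,y)$ in which $X=\partial_t$, and put $z=y/\epsilon$. In the coordinates $(t,z)$,
$$g_\epsilon=N(t,\epsilon z)^2dt^2+u_{ij}(t,\epsilon z)\,dz^idz^j .$$
These coefficients are uniformly positive definite and have uniformly bounded derivatives of every order. Each $z$-derivative produces a factor $\epsilon$. Measure H\"older norms in these coordinates, with a fixed exponent $\alpha\in(0,1)$. Then the curvature $R_\epsilon$ of $g_\epsilon$ equals $R_0+O(\epsilon)$ in $C^\alpha$. In particular $h_{2k}(R_\epsilon)=O(\epsilon)$, and $T_{2k-2}(R_\epsilon)$ is uniformly definite for small $\epsilon$.

\smallskip
{\em Step 3: a conformal correction.}
With all operations taken for $g_\epsilon$, we have
\begin{gather*}
h_{2k}(e^{2w}g_\epsilon)=e^{-2kw}\,h_{2k}\bigl(R_\epsilon+g_\epsilon S(w)\bigr),\\
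S(w)=-{\rm Hess}\,w+dw\otimes dw-\tfrac12|dw|^2g_\epsilon .
\end{gather*}
The equation $h_{2k}(e^{2w}g_\epsilon)=\epsilon f$ therefore takes the form ${\cal L}w={\cal N}(w)$. Here
$${\cal L}w=-k(n-2k+1)\langle T_{2k-2}(R_\epsilon),{\rm Hess}\,w\rangle,$$
and ${\cal N}(w)$ is the sum of $\epsilon e^{2kw}f-h_{2k}(R_\epsilon)$ and of terms at least quadratic in $(dw,{\rm Hess}\,w)$.

The operator $\cal L$ is uniformly elliptic in the coordinates $(t,z)$ and has no term of order zero. Let $Gv$ be the solution of ${\cal L}w=v$ in $W$ with $w=0$ on $\partial W$. The quantity $|dt|=1/N$ is bounded below and ${\rm Hess}\,t$ is bounded, uniformly in $\epsilon$. So there is a constant $b$, independent of $\epsilon$, such that ${\cal L}e^{bt}$ has constant sign and absolute value at least $1$. The maximum principle gives $\|Gv\|_{C^0}\leq C\|v\|_{C^0}$.

Choose a cutoff $\chi$, supported in the interior of $W$ and equal to $1$ outside $D_2$. The $g_\epsilon$-distance from $\supp\chi$ to $\partial W$ is bounded below. The interior Schauder estimate \cite[Chapter 6]{GT} thus bounds the $C^{2,\alpha}$ norm of $Gv$ near $\supp\chi$ by $C\|v\|_{C^\alpha}$, with $C$ independent of $\epsilon$.

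Consider the map $v\mapsto\chi\,{\cal N}(Gv)$ on the set of functions supported in $\supp\chi$ with $\|v\|_{C^\alpha}\leq\sqrt\epsilon$. Its values have norm $O(\epsilon)$, and its Lipschitz constant is $O(\sqrt\epsilon)$. For small $\epsilon$ it has a fixed point $v$.

Outside $D_2$, the function $w=Gv$ satisfies $h_{2k}(e^{2w}g_\epsilon)=\epsilon f$. This equation is elliptic at $w$, since $w$ is small in $C^2$. Hence $w$ is smooth outside $\overline{D_2}$. The metric $\epsilon^{1/k}e^{2w}g_\epsilon$ has $h_{2k}=f$ there. Join it to any metric on $D$ by a cutoff. \ppp

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $k\geq2$ and $n>2k$. Let $M$ be a compact connected $n$-manifold and $f\in C^\infty(M)$. If $f$ is not constant, or if $\partial M\neq\emptyset$, there is a smooth Riemannian metric on $M$ with $h_{2k}=f$.
\end{theorem}

\pf If $\partial M\neq\emptyset$, extend $f$ to the double of $M$, and apply Proposition \ref{outside} with a ball disjoint from $M$.

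Suppose now that $M$ is closed and $f$ is not constant. Near a point where $df\neq0$, choose a coordinate ball $D$ on which $f=x^1$. Proposition \ref{outside} gives a metric $g$ for which $\varphi=f-h_{2k}(g)$ has compact support in $D$. Theorem \ref{flex}, with $r=1$, then gives a metric $\tilde g$ with
$$h_{2k}(\tilde g)=f+\psi,\qquad \psi\in C_c^\infty(D),\qquad |\partial\psi/\partial x^1|<1 .$$
The map
$$\Phi(x)=(x^1+\psi(x),x^2,\dots,x^n)$$
is a diffeomorphism of $\mathbb R^n$ equal to the identity outside a compact subset of $D$. It therefore defines a diffeomorphism of $M$, and $f\circ\Phi=h_{2k}(\tilde g)$. The metric $(\Phi^{-1})^*\tilde g$ has $h_{2k}=f$. \ppp

\begin{corollary}\label{range}
For $2\leq2k\leq n$, the following are equivalent.
\begin{enumerate}
\item Every non-constant smooth function on every closed connected $n$-manifold is the curvature $h_{2k}$ of some metric.
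\item Every closed $n$-manifold has a metric with $h_{2k}>0$.
\item $k\geq2$ and $n>2k$.
\end{enumerate}
\end{corollary}

\pf Theorem \ref{main} shows that 3 implies 1, and clearly 1 implies 2. If $n=2k$, the Chern--Gauss--Bonnet theorem gives $\int h_{2k}=0$ for every metric on the torus. If $k=1$, the torus has no metric with $h_2>0$ \cite{GL}. Hence 2 implies 3. \ppp

\begin{corollary}
Let $q\geq1$. Every compact manifold of dimension $n>4q$ has a metric with $h_{4q}>0$ and a metric with $h_{4q}<0$. In particular, the sign of $h_4$ excludes no compact manifold of dimension at least five from carrying an Einstein metric, or a conformally flat metric of zero scalar curvature.
\end{corollary}

\pf Apply Theorem \ref{main}, with $k=2q$, to a positive and to a negative non-constant function on each component. \ppp

Thus the signs in \cite[Theorems 6.6 and 6.7]{L1} restrict the topology of a compact manifold only in the dimension $n=4q$, where $h_{4q}$ is the Gauss--Bonnet integrand.

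\begin{remark}\rm
Let $M$ be closed and connected, and let $f$ be constant. By Proposition \ref{outside} and Theorem \ref{flex}, there are metrics with $h_{2k}=f$ outside any given ball and with $\|h_{2k}-f\|_{C^r}$ as small as we please. The last step in the proof of Theorem \ref{main} needs a point where $df\neq0$. We have not decided whether every constant is attained exactly.
\end{remark}

\end{document}
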